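\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\law}{\overset{\rm law}{\longrightarrow}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\large\bf Optimal estimation for $\alpha$-fractional bridges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $X$ solve $dX_t=-\alpha\frac{X_t}{T-t}\,dt+dB_t$, $0\leq t<T$, where $B$ is a fractional Brownian motion of Hurst parameter $H$. For $H>\frac12$, the least squares estimator of $\alpha$ is known to be consistent only when $\alpha\leq\frac12$. We prove that the maximum likelihood estimator is strongly consistent as $t\to T$ for every $H\in(0,1)$ and every $\alpha\in\R$, and we compute its limit law, which changes type at $\alpha=H$. Its rate is optimal for every $\alpha$, and it is locally asymptotically minimax for $\alpha\neq H$. We also give an approximation that is uniform across the transition. Finally, we extend the study of least squares to $H<\frac12$ and show that this method is never efficient when $H\neq\frac12$.}

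\section{Introduction}

Fix $T>0$ and let $B$ be a fractional Brownian motion of Hurst parameter $H\in(0,1)$. The $\alpha$-fractional bridge is the solution to
\begin{equation}\label{sde}
X_0=0;\quad dX_t=-\alpha\,\frac{X_t}{T-t}\,dt+dB_t,\quad 0\leq t<T.
\end{equation}
We wish to recover $\alpha$ from $(X_s)_{s\leq t}$ as $t\to T$. The word ``bridge'' is only appropriate for $\alpha>0$, but we allow any real $\alpha$. The natural clock for this problem is
\[
L_t=\log\frac{T}{T-t}.
\]
Throughout, $\mathcal{C}(1)$ denotes a standard Cauchy variable and $w$ a standard Brownian motion.

The case $H=\frac12$ is well understood, see Barczy and Pap \cite{BP2,BP3} and Luschgy \cite{Lu}. The maximum likelihood estimator (MLE) $\ta_t$ is strongly consistent and, as $t\to T$,
\begin{itemize}
\item if $\alpha<\frac12$ then $e^{(\frac12-\alpha)L_t}(\alpha-\ta_t)\law(1-2\alpha)\,\mathcal{C}(1)$;
\item if $\alpha=\frac12$ then $L_t(\alpha-\ta_t)\law\int_0^1w\,dw\big/\int_0^1w_s^2ds$;
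\item if $\alpha>\frac12$ then $\sqrt{L_t}(\alpha-\ta_t)\law\mathcal{N}(0,2\alpha-1)$.
\end{itemize}

For $H>\frac12$ and $\alpha>0$, Es-Sebaiy and Nourdin \cite{EN} studied the least squares estimator (LSE)
\begin{equation}\label{lse}
\ha_t=-\frac{\int_0^t X_u(T-u)^{-1}dX_u}{\int_0^tX_u^2(T-u)^{-2}du}
=\frac12-\frac{X_t^2}{2(T-t)\int_0^tX_u^2(T-u)^{-2}du},
\end{equation}
where the integral against $X$ is a Young integral. They proved that it is consistent if and only if $\alpha\leq\frac12$. Its error is of exact order $(T-t)^{H-\alpha}$ for $\alpha<1-H$, $(T-t)^{2H-1}\sqrt{L_t}$ for $\alpha=1-H$, $(T-t)^{1-2\alpha}$ for $1-H<\alpha<\frac12$, and $1/L_t$ for $\alpha=\frac12$.

This analysis has since been carried over to other noises and drifts, see Kuang and Xie \cite{KX} and the references therein. Chen, Fang, Li and Zhou \cite{CFLZ} treat a complex parameter; their estimation results again require $H>\frac12$, and consistency is obtained for ${\rm Re}\,\alpha\leq\frac12$. For $H<\frac12$, the process itself is studied in \cite{AACZ}. To our knowledge, when $H\neq\frac12$ no consistent estimator was available for $\alpha>\frac12$, and no lower bound on the error was known for any $\alpha$.

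\medskip

We show that the thresholds $1-H$ and $\frac12$ come from the least squares method, and that the model has a single threshold, $\alpha=H$. By Theorem \ref{thm1}, for all $H\in(0,1)$ and $\alpha\in\R$ the MLE is strongly consistent and, as $t\to T$,
\begin{itemize}
\item if $\alpha<H$ then
\begin{equation}\label{r1}
\Big(\frac{T-t}{T}\Big)^{\alpha-H}(\alpha-\ta_t)\law\lambda_\alpha\,\mathcal{C}(1),\qquad
\lambda_\alpha=2(H-\alpha)\frac{\sqrt{\sin(\pi H)\,\Gamma(1-\alpha)\,\Gamma(2H-\alpha)}}{\Gamma(H+\frac12-\alpha)};
\end{equation}
\item if $\alpha=H$ then
\begin{equation}\label{r2}
L_t\,(\alpha-\ta_t)\law\frac{\int_0^1w\,dw}{\int_0^1w_s^2\,ds};
\end{equation}
\item if $\alpha>H$ then
\begin{equation}\label{r3}
\sqrt{L_t}\,(\alpha-\ta_t)\law\mathcal{N}\big(0,2(\alpha-H)\big).
\end{equation}
\end{itemize}
For instance, when $\alpha=\frac12<H$, the error $1/L_t$ of the LSE is replaced by $(T-t)^{H-1/2}$.

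Theorem \ref{thm2} shows that none of these three rates can be improved, and that the limit laws (\ref{r1}) and (\ref{r3}) are optimal in the local minimax sense. At the single point $\alpha=H$ we prove optimality of the rate only. Theorem \ref{thm3} gives confidence sets that do not require knowing on which side of $H$ the parameter lies. Theorem \ref{thm4} completes the study of the LSE. Together with \cite{EN}, it shows that for $H\neq\frac12$ the LSE is consistent exactly when $\alpha\leq H\wedge\frac12$, and has the optimal rate exactly when $\alpha<H\wedge(1-H)$. Even then, its Cauchy scale is strictly larger than $\lambda_\alpha$.

The results on the MLE all come from one exact identity (Lemma \ref{lem-eq}). In the clock $L_t$, the process that drives the likelihood solves an Ornstein--Uhlenbeck equation with parameter $\alpha-H$, plus an explicit memory term with an exponentially decaying kernel. A Gronwall argument then controls this term.

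\medskip

Several ideas are borrowed. The construction of the likelihood from the fundamental martingale of \cite{NVV} is due to Kleptsyna, Le Breton and Roubaud \cite{KLR}; see also \cite{TV}. For the fractional Ornstein--Uhlenbeck process, Kleptsyna and Le Breton \cite{KL} obtained a closed linear system for the likelihood, and Lemma \ref{lem-eq} plays the same role for the bridge. Local asymptotic normality for ergodic fractional equations is studied in \cite{Ch}. The logarithmic time change is classical for Wiener bridges. Our lower bound follows the Bayesian argument of H\'ajek and Le Cam \cite{LY}, and Theorem \ref{thm3} is modelled on uniform inference for autoregressions \cite{Mi}.

Section 2 collects the tools we need. The theorems are stated and proved in Section 3.

\section{Basic notions for fractional Brownian motion}

We set
\[
\nu=H-\tfrac12,\qquad\kappa=\sqrt{\Gamma(2H+1)\sin(\pi H)}.
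\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\beta(\cdot,\cdot)$ for the Beta function, and $G,G'$ for independent $\mathcal{N}(0,1)$ variables. The letter $c$ denotes a constant that may change from line to line.

\subsection{Fractional operators}

Fix $\gamma$ with $\max(0,2\nu)<\gamma<H$, which is possible because $H<1$. On an interval $[0,t_0]$, let $\mathscr{C}_0^\gamma$ be the closure, for the $\gamma$-H\"older seminorm $|\cdot|_\gamma$, of the polynomials vanishing at $0$. It contains every function that vanishes at $0$ and is H\"older of some order larger than $\gamma$. In particular it contains the paths of $B$, and $E|B|_\gamma^2<\infty$.

For $f\in\mathscr{C}_0^\gamma$, define
\begin{align*}
\cD f(t)&=\frac{t^\nu}{\kappa\Gamma(1-\nu)}\,\frac{d}{dt}\int_0^t(t-s)^{-\nu}s^{-\nu}f(s)\,ds,\\
\cK f(t)&=\frac{1}{\kappa\Gamma(1-\nu)}\int_0^t(t-s)^{-\nu}s^{-\nu}\,df(s),\\
\cA f(t)&=\int_0^ts^\nu\,d(\cK f)(s)=t^\nu\cK f(t)-\nu\int_0^ts^{\nu-1}\cK f(s)\,ds.
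\end{align*}
The derivative in the first line is given by the Marchaud formula
\[
(1-2\nu)\beta(1-\nu,1-\nu)\,t^{-2\nu}f(t)+\nu\int_0^t\frac{f(t)-f(s)}{(t-s)^{1+\nu}}\,s^{-\nu}ds .
\]
The integral in the second line is defined by parts: with $g(s)=(t-s)^{-\nu}s^{-\nu}$, it equals
\[
g(t/2)f(t)-\int_0^{t/2}f(s)g'(s)\,ds+\int_{t/2}^t(f(t)-f(s))g'(s)\,ds.
\]
These expressions give
\begin{equation}\label{bounds}
|\cK f(t)|\leq c|f|_\gamma t^{\gamma-2\nu},\qquad|\cD f(t)|+|\cA f(t)|\leq c|f|_\gamma t^{\gamma-\nu}.
\end{equation}
We also put $\cI f(t)=\int_0^tf(s)ds$, $\cJ f(t)=\int_0^tf(s)\frac{ds}{s}$ and, for $\delta>0$, $\cI^\delta f(t)=\frac1{\Gamma(\delta)}\int_0^t(t-s)^{\delta-1}f(s)ds$.

\subsection{Fundamental martingale and Girsanov theorem}\label{girs}

By \cite{NVV}, $\cK B$ is a Gaussian martingale with variance $t^{1-2\nu}/(1-2\nu)$, and
\[
W=\cA B
\]
is a standard Brownian motion that generates the same filtration as $B$. We use the Girsanov theorem for $B$ in the following form \cite{DU,KLR}. Let $f$ be an adapted process with paths in $\mathscr{C}^\gamma_0$, and set
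\[
\mathcal{E}=\exp\Big(-\int_0^{t_0}\cD f\,dW-\frac12\int_0^{t_0}(\cD f)^2ds\Big).
\]
If $E[\mathcal{E}]=1$, then $B+\cI f$ is a fractional Brownian motion of index $H$ on $[0,t_0]$ under $\mathcal{E}\cdot P$.

\subsection{Lamperti transform}

Extend $B$ to the real line and set $\Psi_\tau=e^{H\tau}(B_1-B_{1-e^{-\tau}})$, $\tau\in\R$. This is a stationary Gaussian process with covariance
\[
r(\tau)=\cosh(H\tau)-\tfrac12|2\sinh(\tau/2)|^{2H}=O\big(e^{-(H\wedge(1-H))|\tau|}\big).
\]
The H\"older continuity of $B$ shows that, almost surely, $\Psi_\tau=O(e^{\varepsilon\tau})$ as $\tau\to+\infty$ for every $\varepsilon>0$. For $b\in\R$ and $\tau\geq0$, an integration by parts gives
\begin{equation}\label{xi}
\xi^b(\tau):=\int_0^{1-e^{-\tau}}(1-s)^{-b}dB_s=\Psi_0-e^{(b-H)\tau}\Psi_\tau+b\int_0^\tau e^{(b-H)\sigma}\Psi_\sigma\,d\sigma.
\end{equation}

\subsection{The classical Ornstein--Uhlenbeck statistics}\label{ou}

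For $\theta\in\R$ and $L>0$, let
\[
U_\tau=\int_0^\tau e^{-\theta(\tau-\sigma)}dw_\sigma,\qquad M^0(\theta,L)=\int_0^LU_\tau\,dw_\tau,\qquad I^0(\theta,L)=\int_0^LU_\tau^2\,d\tau.
\]
By Brownian scaling, $(M^0,I^0)(\theta,L)$ has the law of $(aM^0,a^2I^0)(a\theta,L/a)$ for every $a>0$. Hence the distribution function of $M^0/\sqrt{I^0}$ depends only on $x=\theta L$. We denote it by $F_x$.

Scaling also reduces the following limits, in which both $\theta$ and $L$ may vary, to continuity in $x$ and to the classical cases $\theta=\pm1$, $L\to\infty$ (see \cite{Ku}):
\begin{align}
(M^0/L,\;I^0/L^2)&\law(M^0,I^0)(x,1)&&\text{if }\theta L\to x\in\R,\label{o1}\\
(\sqrt{\theta/L}\,M^0,\;\theta I^0/L)&\law(G/\sqrt2,\;1/2)&&\text{if }\theta L\to+\infty,\label{o2}\\
(|\theta|e^{\theta L}M^0,\;\theta^2e^{2\theta L}I^0)&\law(|G'|G/2,\;G'^2/4)&&\text{if }\theta L\to-\infty.\label{o3}
\end{align}
Thus $x\mapsto F_x$ is weakly continuous on $[-\infty,\infty]$, where $F_{\pm\infty}$ is the standard normal distribution function.

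Each $F_x$ is a continuous function. Indeed, $(M^0)^2-z^2I^0$ lies in a finite sum of Wiener chaoses and has a nonzero component in the fourth chaos, so it has a density by \cite{Sh}.

\section{Statement and proofs of our main results}

From now on $H\in(0,1)$ and $\alpha\in\R$ are arbitrary, $X$ solves (\ref{sde}), and $P_\alpha$ denotes its law. Define, for $0<t<T$,
\begin{equation}\label{mle}
Q=\cD\Big[\frac{X_\cdot}{T-\cdot}\Big],\qquad Z=\cA X,\qquad I_t=\int_0^tQ_s^2\,ds,\qquad\ta_t=-\frac1{I_t}\int_0^tQ_s\,dZ_s.
\end{equation}
These quantities depend only on the observed path. Lemma \ref{lem-lik} shows that $Z$ is a semimartingale and that $\ta_t$ is the MLE. The rate associated with $\alpha$ is
\[
\varphi_t=e^{-(H-\alpha)L_t}\ \text{ if }\alpha<H,\qquad\varphi_t=L_t^{-1}\ \text{ if }\alpha=H,\qquad\varphi_t=L_t^{-1/2}\ \text{ if }\alpha>H.
\]

\begin{theorem}\label{thm1}
As $t\to T$, we have $\ta_t\to\alpha$ almost surely and $\varphi_t^{-1}(\alpha-\ta_t)\law\Lambda$. Here $\Lambda$ is the limit in (\ref{r1}), (\ref{r2}) or (\ref{r3}) according as $\alpha<H$, $\alpha=H$ or $\alpha>H$.
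\end{theorem}

In particular, the laws $P_\alpha$ on $[0,T)$ are pairwise singular, as was shown for $H=\frac12$ in \cite{BP1}. In the next statement, $\check\alpha_t$ denotes an arbitrary estimator based on $(X_s)_{s\leq t}$.

\begin{theorem}\label{thm2}
Fix $\alpha\in\R$ and let $\varphi_t$ be the associated rate.
\begin{enumerate}
\item Let $h\neq0$. No estimator satisfies $\varphi_t^{-1}(\check\alpha_t-a)\to0$ in $P_a$-probability both for $a=\alpha$ and for $a=\alpha+h\varphi_t$.
\item Assume $\alpha\neq H$. Let $\ell\geq0$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Then every estimator satisfies
\[
\lim_{K\to\infty}\,\liminf_{t\to T}\,\sup_{|a-\alpha|\leq K\varphi_t}E_a\,\ell\big(\varphi_t^{-1}(\check\alpha_t-a)\big)\geq E\,\ell(\Lambda).
\]
For $\check\alpha_t=\ta_t$, the supremum converges to $E\,\ell(\Lambda)$ for every $K>0$.
\end{enumerate}
\end{theorem}

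\begin{theorem}\label{thm3}
For every compact set $\Theta\subset\R$,
\[
\lim_{t\to T}\,\sup_{\alpha\in\Theta}\,\sup_{z\in\R}\Big|P_\alpha\big(\sqrt{I_t}\,(\alpha-\ta_t)\leq z\big)-F_{(\alpha-H)L_t}(z)\Big|=0.
\]
\end{theorem}

Consequently, the confidence set $\{a:\frac\varepsilon2\leq F_{(a-H)L_t}(\sqrt{I_t}(a-\ta_t))\leq1-\frac\varepsilon2\}$ has asymptotic level $1-\varepsilon$, uniformly on compact sets.

The last expression in (\ref{lse}) makes sense for every $H$, and we take it as the definition of $\ha_t$.

\begin{theorem}\label{thm4}
Let $H\neq\frac12$ and $t\to T$.
\begin{enumerate}
\item If $\alpha<H\wedge(1-H)$, then $\ha_t\to\alpha$ almost surely and $\varphi_t^{-1}(\alpha-\ha_t)\law\widehat\lambda_\alpha\,\mathcal{C}(1)$, where $\widehat\lambda_\alpha>0$ is given by
\begin{equation}\label{eff}
\frac{\lambda_\alpha^2}{\widehat\lambda_\alpha^2}=\sin(\pi H)\times\frac{4(H-\alpha)(1-H-\alpha)}{(1-2\alpha)^2}\times\frac{\Gamma(1-\alpha)^3}{\Gamma(H+\frac12-\alpha)^2\,\Gamma(2-2H-\alpha)}<1.
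\end{equation}
\item If $\alpha=H<\frac12$, then
\[
\sqrt{L_t}\,(\alpha-\ha_t)\law\frac{\sqrt{(\frac12-H)\Gamma(H)\Gamma(2-3H)}}{\Gamma(1-H)}\;\mathcal{C}(1),
\]
but $\limsup_{t\to T}\ha_t=\frac12$ almost surely.
\item If $H<\frac12$ and $\alpha>H$, then $\ha_t$ converges in law to a non-constant random variable.
\item If $H>\frac12$ and $\alpha>\frac12$, then $\ha_t\to\frac12$ almost surely.
\end{enumerate}
\end{theorem}

The remaining range, $H>\frac12$ and $1-H\leq\alpha\leq\frac12$, is treated in \cite{EN}. That paper also contains the convergences of point 1 for $H>\frac12$ and $\alpha>0$, and point 4 with convergence in probability (almost sure convergence if $\alpha<H$).

\medskip

Passing from $X$ to $T^{-H}X_{T\cdot}$ and from $t$ to $t/T$ changes none of $\alpha$, $L_t$, $I_t$, $\ta_t$, $\ha_t$. We therefore assume $T=1$ in all the proofs, and we write
\[
\theta=\alpha-H,\qquad t(\tau)=1-e^{-\tau}.
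\]
Solving (\ref{sde}) gives
\[
X_{t(\tau)}=e^{-\alpha\tau}\xi^\alpha(\tau),\qquad X_t=B_t-\alpha(1-t)^\alpha\int_0^t(1-s)^{-\alpha-1}B_s\,ds.
\]
Hence, on $[0,t_0]$ with $t_0<1$, the process $X_\cdot/(1-\cdot)$ belongs to $\mathscr{C}_0^\gamma$ and has seminorm at most $c|B|_\gamma$. By (\ref{bounds}), $Q$ is a continuous, adapted, centered Gaussian process with
\begin{equation}\label{small}
\|Q_t\|\leq c\,t^{\gamma-\nu},\qquad t\leq t_0,
\end{equation}
locally uniformly in $\alpha$. We now establish seven lemmas.

\begin{lemma}\label{lem-id}
Let $f\in\mathscr{C}_0^\gamma$ and $q=\cD f$. Then
\begin{align}
\cA\cI f&=\cI q,\label{ida}\\
\cA[(1-\cdot)f](t)&=(1-t)q(t)-\nu\,\cI q(t)-\nu^2\cJ^2q(t).\label{idb}
\end{align}
Moreover,
\begin{equation}\label{idc}
t^{-\nu}f(t)=\kappa\,\cI^\nu[s^{-\nu}q](t)\ \text{ if }\nu>0,\qquad\kappa\,t^{-\nu}q(t)=\cI^{-\nu}[s^{-\nu}f](t)\ \text{ if }\nu<0.
\end{equation}
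\end{lemma}
{\it Proof}. By (\ref{bounds}), for fixed $t$ every term is a continuous linear functional of $f\in\mathscr{C}^\gamma_0$. It is therefore enough to take $f(t)=t^n$ with $n\geq1$. Put $C_n=\frac{\Gamma(n+1-\nu)}{\kappa\Gamma(n+1-2\nu)}$. Beta integrals give
\[
\cD t^n=C_nt^{n-\nu},\qquad\cK t^n=\frac{n}{n-\nu}C_nt^{n-2\nu},\qquad\cA t^n=\frac{n(n-2\nu)}{(n-\nu)^2}C_nt^{n-\nu}.
\]
Since $C_{n+1}=\frac{n+1-\nu}{n+1-2\nu}C_n$, we get
\[
\cA t^n=\Big(1-\frac{\nu^2}{(n-\nu)^2}\Big)C_nt^{n-\nu}=q-\nu^2\cJ^2q,\qquad
\cA t^{n+1}=\frac{n+1}{n+1-\nu}C_nt^{n+1-\nu}=tq+\nu\,\cI q.
\]
The second formula gives (\ref{ida}), and the difference of the two is (\ref{idb}). Finally, (\ref{idc}) follows from $\cI^\delta t^p=\frac{\Gamma(p+1)}{\Gamma(p+1+\delta)}t^{p+\delta}$. \qed

\begin{lemma}\label{lem-lik}
Let $M_t=\int_0^tQ_s\,dW_s$. Then $Z=W-\alpha\,\cI Q$ and, for the laws restricted to $[0,t]$ with $0<t<1$,
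\begin{equation}\label{lr}
\frac{dP_{\alpha+h}}{dP_\alpha}(X)=\exp\Big(-hM_t-\frac{h^2}2I_t\Big),\qquad h\in\R.
\end{equation}
The estimator $\ta_t$ is the MLE, and $\alpha-\ta_t=M_t/I_t$.
\end{lemma}
{\it Proof}. Let $f=X_\cdot/(1-\cdot)$. Applying $\cA$ to $X=B-\alpha\,\cI f$ and using (\ref{ida}) gives the formula for $Z$.

The process $Q$ is Gaussian with bounded variance on $[0,t]$. Hence Novikov's condition holds on all sufficiently short subintervals, and the right-hand side of (\ref{lr}) has mean one. Under the measure with this density, $B'=B+h\,\cI f$ is a fractional Brownian motion by Section \ref{girs}, and $X=B'-(\alpha+h)\cI f$. This proves (\ref{lr}).

We have $I_t>0$ almost surely: if $Q$ vanished on $[0,t]$, so would $X$, by (\ref{idc}) and the injectivity of fractional integration. Thus (\ref{lr}) is maximal at $\alpha+h=\alpha-M_t/I_t$, which equals $\ta_t$ by the formula for $Z$. \qed

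\begin{lemma}\label{lem-eq}
Set $V_\tau=e^{-\tau/2}Q_{t(\tau)}$, and let $w$ be the Brownian motion $w_\tau=\int_0^{t(\tau)}(1-s)^{-1/2}dW_s$. Then
\[
M_t=\int_0^{L_t}V_\tau\,dw_\tau,\qquad I_t=\int_0^{L_t}V_\tau^2\,d\tau,
\]
and $V$ satisfies $V_0=0$ and
\begin{equation}\label{key}
dV_\tau=-\theta V_\tau\,d\tau+dw_\tau+\rho_\tau\,d\tau,\qquad
\rho_\tau=\frac{\nu^2}{4\sinh(\tau/2)}\int_0^\tau\frac{V_\sigma}{\sinh(\sigma/2)}\,d\sigma.
\end{equation}
\end{lemma}
{\it Proof}. The formulas for $M_t$ and $I_t$ follow by a time change. Let $Y_t=(1-t)Q_t$. Applying (\ref{idb}) to $f=X_\cdot/(1-\cdot)$ gives $Z=Y-\nu\,\cI Q-\nu^2\cJ^2Q$. Since $Z=W-\alpha\,\cI Q$, we obtain
\[
dY_t=dW_t-(\alpha-\nu)Q_t\,dt+\frac{\nu^2}{t}\,\cJ Q(t)\,dt.
\]
With $t=t(\tau)$, we have $V_\tau=(1-t)^{-1/2}Y_t$ and $dt=(1-t)d\tau$. Therefore
\[
dV_\tau=dw_\tau-\Big(\alpha-\nu-\frac12\Big)V_\tau\,d\tau+\nu^2\,\frac{\sqrt{1-t}}{t}\,\cJ Q(t)\,d\tau.
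\]
To conclude, note that $\alpha-\nu-\frac12=\theta$, that $\frac{\sqrt{1-t}}{t}=\frac1{2\sinh(\tau/2)}$, and that $Q_t\frac{dt}{t}=\frac{V_\tau\,d\tau}{2\sinh(\tau/2)}$. \qed

In what follows, $U$, $M^0$ and $I^0$ are built as in Section \ref{ou} from this $\theta$ and this $w$.

\begin{lemma}\label{lem-gr}
Let $\mu=\theta\wedge\frac14$. Locally uniformly in $\alpha$,
\begin{equation}\label{gr1}
e^{\mu\tau}\|\rho_\tau\|\leq ce^{-\tau/4}\quad(\tau\geq1),\qquad\|V_\tau-U_\tau\|\leq ce^{-\mu\tau}\quad(\tau\geq0).
\end{equation}
Consequently,
\begin{equation}\label{gr2}
\big\|M_t-M^0(\theta,L_t)\big\|^2+\big\|\sqrt{I_t}-\sqrt{I^0(\theta,L_t)}\big\|^2\leq c\int_0^{L_t}e^{-2\mu\tau}d\tau.
\end{equation}
\end{lemma}
{\it Proof}. Put $y(\tau)=\int_0^\tau e^{\mu\sigma}\|\rho_\sigma\|\,d\sigma$. By (\ref{small}), $\|\rho_\sigma\|\leq c\sigma^{\gamma-\nu-1}$ on bounded intervals. Hence $y$ is finite and $y(1)\leq c$. By (\ref{key}),
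\[
V_\tau-U_\tau=\int_0^\tau e^{-\theta(\tau-\sigma)}\rho_\sigma\,d\sigma,
\]
and $\theta\geq\mu$ gives $\|V_\tau-U_\tau\|\leq e^{-\mu\tau}y(\tau)$.

Let $\theta^-=\max(-\theta,0)$. We have $\|U_\sigma\|\leq\sqrt\sigma\,e^{\theta^-\sigma}$ and $-\mu\leq\theta^-$, so $\|V_\sigma\|\leq e^{\theta^-\sigma}(\sqrt\sigma+y(\sigma))$. Insert this in the definition of $\rho$, using (\ref{small}) for $\sigma\leq1$. For $\tau\geq1$ we get
\[
\|\rho_\tau\|\leq ce^{-\tau/2}\Big(1+\int_1^\tau e^{-\sigma/2}e^{\theta^-\sigma}\big(\sqrt\sigma+y(\sigma)\big)d\sigma\Big)\leq ce^{(\theta^--\frac12)\tau}\big(1+y(\tau)\big).
\]
Since $\mu+\theta^-\leq\frac14$, it follows that $y'(\tau)\leq ce^{-\tau/4}(1+y(\tau))$ for $\tau\geq1$. By Gronwall's lemma $y$ is bounded, which proves (\ref{gr1}). Then (\ref{gr2}) follows from the It\^o isometry and the triangle inequality in $L^2([0,L_t])$. \qed

The next lemma describes the integrals (\ref{xi}). Its variance formulas appear, for certain ranges of the parameters, in \cite{EN,AACZ,CFLZ}; we give a short proof covering all cases. Set
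\[
v(u)=\frac{\Gamma(2H+1)\,\Gamma(u+1-H)}{2u\,\Gamma(u+H)}\quad(u>0),\qquad v_0=\frac{\Gamma(2H+1)\,\Gamma(1-H)}{\Gamma(H)}.
\]

\begin{lemma}\label{lem-xi}
\begin{enumerate}
\item If $b=H-u$ with $u>0$, then $\xi^b(\tau)$ converges almost surely to a centered Gaussian variable $\xi^b(\infty)$ of variance $v(u)$, and $\|\xi^b(\tau)-\xi^b(\infty)\|\leq ce^{-u\tau}$.
\item If $b=H+u$ with $u>0$, then $e^{-u\tau}\xi^b(\tau)=S^b_\tau-e^{-u\tau}S^b_0$, where
\[
S^b_\tau=-\Psi_\tau+b\int_0^\infty e^{-u\sigma}\Psi_{\tau-\sigma}\,d\sigma
\]
is stationary with variance $v(u)$. As $\tau\to\infty$, the covariance $E[S^b_\tau S^b_0]$ tends to $0$, and $E[S^b_\tau\,\xi^a(\tau)]$ tends to $0$ if $a<H$ and is bounded if $a=H$.
\item We have $\|\xi^H(\tau)\|^2/\tau\to v_0$ and $\|\xi^H(\tau)-\xi^H(\sigma)\|^2\leq c(1+|\tau-\sigma|)$. For fixed $\sigma$, $E[\xi^H(\sigma)\xi^H(\tau)]$ is bounded in $\tau$.
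\end{enumerate}
\end{lemma}
{\it Proof}. The exponential decay of $r$ gives $|E[S^b_\tau\Psi_\sigma]|\leq ce^{-\varepsilon|\tau-\sigma|}$ for some $\varepsilon>0$. With this bound and the decay of $r$ itself, all the assertions except the values of the variances can be read from (\ref{xi}). In point 1 the limit is $\Psi_0+b\int_0^\infty e^{-u\sigma}\Psi_\sigma d\sigma$.

Let $\widehat r(u)=\int_0^\infty e^{-u\sigma}r(\sigma)d\sigma$. The variances in points 1 and 2 are $1\pm2b\,\widehat r(u)+b^2\widehat r(u)/u$ with $b=H\mp u$. Both are equal to
\[
1+(H^2-u^2)\,\widehat r(u)/u.
\]
For $u>H$ we have $\widehat r(u)=\frac{u}{u^2-H^2}-\frac12\beta(u-H,2H+1)$, so this expression equals $v(u)$. By analyticity the equality holds for all $u>0$. In point 3 the limit is $2H^2\widehat r(0)=\lim_{u\to0}2u\,v(u)=v_0$. \qed

\begin{lemma}\label{lem-zeta}
Assume $\alpha<H$ and set $\zeta_\tau=e^{\theta\tau}V_\tau$. Then $\zeta_\tau$ is bounded in $L^2$ and converges in $L^2$, both locally uniformly in $\alpha\in(-\infty,H)$. Its limit is
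\begin{equation}\label{zeta}
\zeta=\frac{\Gamma(H+\frac12-\alpha)}{\kappa\,\Gamma(1-\alpha)}\,\xi^\alpha(\infty),\qquad\text{and}\qquad E[\zeta^2]=\frac{2|\theta|}{\lambda_\alpha^2}.
\end{equation}
\end{lemma}
{\it Proof}. Here $\mu=\theta$ and, by (\ref{key}), $\zeta_\tau=\int_0^\tau e^{\theta\sigma}dw_\sigma+\int_0^\tau e^{\theta\sigma}\rho_\sigma d\sigma$. Boundedness and convergence follow from (\ref{gr1}).

To identify the limit we use an Abelian argument. Let $p>\delta>0$, and let $g$ be a process such that $(1-s)^pg(s)$ is bounded in $L^2$ on $(0,1)$ and tends to $l$ in $L^2$ as $s\to1$. The substitution $t-s=(1-t)x$ and dominated convergence give
\begin{equation}\label{abel}
(1-t)^{p-\delta}\,\cI^\delta g(t)\longrightarrow\frac{l}{\Gamma(\delta)}\int_0^\infty x^{\delta-1}(1+x)^{-p}dx=\frac{\Gamma(p-\delta)}{\Gamma(p)}\,l\quad\text{in }L^2.
\end{equation}
With $f=X_\cdot/(1-\cdot)$, we know that
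\[
(1-t)^{1-\alpha}f(t)\to\xi^\alpha(\infty)\quad\text{and}\quad(1-t)^{1-\alpha+\nu}Q_t\to\zeta\quad\text{in }L^2.
\]
If $\nu>0$, apply (\ref{abel}) to $g=s^{-\nu}Q$ with $p=1-\alpha+\nu$ and $\delta=\nu$. If $\nu<0$, apply it to $g=s^{-\nu}f$ with $p=1-\alpha$ and $\delta=-\nu$. In both cases $p>\delta$ because $\alpha<H$, and (\ref{idc}) yields
\[
\kappa\,\Gamma(1-\alpha)\,\zeta=\Gamma(1-\alpha+\nu)\,\xi^\alpha(\infty).
\]
If $\nu=0$ then $Q=f$ and $\kappa=1$, so this is immediate. The variance follows from $E[\xi^\alpha(\infty)^2]=v(H-\alpha)$. \qed

\begin{lemma}\label{lem-lim}
Let $\alpha_n\to\alpha$ and $t_n\to1$. Denote by $\theta_n,L_n,M_n,I_n,M_n^0,I_n^0$ the quantities attached to the parameter $\alpha_n$ and the time $t_n$.
\begin{enumerate}
\item If $\alpha<H$, then $\big(e^{\theta_nL_n}M_n,\;e^{2\theta_nL_n}I_n\big)\law(\sqrt J\,G,\;J)$ with $J=(G'/\lambda_\alpha)^2$.
\item If $\alpha\geq H$, then $I_n/I_n^0\to1$ and $(M_n-M_n^0)/\sqrt{I_n^0}\to0$ in probability.
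\end{enumerate}
\end{lemma}
{\it Proof}. 1. Let $V$ and $\zeta_\tau$ be those of the parameter $\alpha_n$, and put $\zeta'_n=\zeta_{L_n/2}$. By Lemma \ref{lem-zeta}, the difference between the two adapted processes
\[
e^{\theta_nL_n}V_\tau=e^{\theta_n(L_n-\tau)}\zeta_\tau\qquad\text{and}\qquad e^{\theta_n(L_n-\tau)}\zeta'_n\,{\bf 1}_{\{\tau>L_n/2\}}
\]
tends to $0$ in the norm of $L^2(\Omega\times[0,L_n])$. Hence, up to terms tending to $0$ in probability,
\[
e^{\theta_nL_n}M_n=\zeta_n'\int_{L_n/2}^{L_n}e^{\theta_n(L_n-\tau)}dw_\tau,\qquad e^{2\theta_nL_n}I_n=\frac{(\zeta_n')^2}{2|\theta|}.
\]
The Wiener integral is independent of $\zeta'_n$, and its variance tends to $1/(2|\theta|)$. The variable $\zeta'_n$ is centered Gaussian, and its variance tends to $2|\theta|/\lambda_\alpha^2$ by (\ref{zeta}). This proves point 1.

2. Let $m_n=\int_0^{L_n}e^{-2\mu_n\tau}d\tau$ with $\mu_n=\theta_n\wedge\frac14$. By (\ref{gr2}), it suffices to show that $m_n/I_n^0\to0$ in probability. Passing to subsequences, we may assume that $\theta_nL_n\to x\in[-\infty,\infty]$.
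\begin{itemize}
\item If $x$ is finite, then $m_n\leq cL_n$, while $I_n^0/L_n^2$ has a positive limit in law by (\ref{o1}).
\item If $x=+\infty$, then $m_n\leq c/\theta_n$, while $\theta_nI_n^0/L_n\to\frac12$ by (\ref{o2}).
\item If $x=-\infty$, then $\theta_n\to0$ because $\alpha\geq H$. Now $m_n\leq e^{-2\theta_nL_n}/|\theta_n|$, while $\theta_n^2e^{2\theta_nL_n}I_n^0$ has a positive limit in law by (\ref{o3}).
\end{itemize}
In each case $m_n/I_n^0\to0$ in probability. \qed

We can now prove the four theorems.

\bigskip
\noindent{\it Proof of Theorem \ref{thm1}}. Lemma \ref{lem-lim}, combined with (\ref{o1}) if $\alpha=H$ and with (\ref{o2}) if $\alpha>H$, gives
\begin{equation}\label{pair}
(\varphi_tM_t,\;\varphi_t^2I_t)\law(\Delta,J).
\end{equation}
If $\alpha=H$, then $(\Delta,J)=(\int_0^1w\,dw,\int_0^1w_s^2ds)$. Otherwise $\Delta=\sqrt J\,G$, with $J=(G'/\lambda_\alpha)^2$ if $\alpha<H$ and $J=1/(2\theta)$ if $\alpha>H$. In all cases $J>0$ almost surely. By Lemma \ref{lem-lik},
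\[
\varphi_t^{-1}(\alpha-\ta_t)=\frac{\varphi_tM_t}{\varphi_t^2I_t}\law\frac\Delta J,
\]
and $\Delta/J$ has the law of $\Lambda$.

By (\ref{pair}), $I_t\to\infty$ in probability, hence almost surely because $I_t$ is nondecreasing. Since $I_t=\langle M\rangle_t$, the strong law of large numbers for continuous martingales gives $M_t/I_t\to0$ almost surely. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm2}}. 1. Suppose that such an estimator exists, and let $A_t=\{|\check\alpha_t-\alpha|<|h|\varphi_t/2\}$. Then $P_\alpha(A_t)\to1$ and $P_{\alpha+h\varphi_t}(A_t)\to0$. On the other hand, by (\ref{lr}), for every $m>0$,
\[
P_\alpha(A_t)\leq e^mP_{\alpha+h\varphi_t}(A_t)+P_\alpha\Big(h\varphi_tM_t+\frac{h^2}{2}\varphi_t^2I_t>m\Big).
\]
By (\ref{pair}), the last term has upper limit less than $\frac12$ when $m$ is large. This is a contradiction.

2. Let $t_n\to1$ and $\alpha_n=\alpha+h_n\varphi_{t_n}$ with $(h_n)$ bounded. If $\alpha<H$, then $e^{\theta_nL_n}/\varphi_{t_n}=\exp(h_n\varphi_{t_n}L_n)\to1$. So for $\alpha<H$ as well as for $\alpha>H$, Lemma \ref{lem-lim} and (\ref{o2}) give
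\begin{equation}\label{local}
(\varphi_{t_n}M_n,\;\varphi_{t_n}^2I_n)\law(\sqrt J\,G,\;J)\quad\text{under the parameter }\alpha_n,
\end{equation}
with the same $J$ as in (\ref{pair}). Hence $E_{\alpha_n}\ell(\varphi_{t_n}^{-1}(\ta_{t_n}-\alpha_n))\to E\,\ell(\Lambda)$ along every such sequence. This is the assertion about the MLE.

For the lower bound, write $a=\alpha+h\varphi_t$ and give $h$ the prior $\pi_k=\mathcal{N}(0,k)$. By (\ref{lr}), the posterior law of $h$ is Gaussian with variance $(\varphi_t^2I_t+1/k)^{-1}$. Put $g(j)=E\,\ell(G/\sqrt j)$, a bounded continuous function of $j>0$. The expected loss under a Gaussian law is smallest at its mean (Anderson's lemma). Therefore
\[
\int E_{a}\,\ell\big(\varphi_t^{-1}(\check\alpha_t-a)\big)\,\pi_k(dh)\geq\int E_{a}\,g\big(\varphi_t^2I_t+1/k\big)\,\pi_k(dh).
\]
By (\ref{local}) and dominated convergence, the right-hand side tends to $E\,g(J+1/k)$. It follows that
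\[
\liminf_{t\to1}\sup_{|a-\alpha|\leq K\varphi_t}E_a\,\ell\big(\varphi_t^{-1}(\check\alpha_t-a)\big)\geq E\,g(J+1/k)-\pi_k(|h|>K)\,\sup\ell.
\]
Let $K\to\infty$ and then $k\to\infty$. The right-hand side tends to $E\,g(J)=E\,\ell(\Lambda)$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}. By compactness, it is enough to consider sequences $t_n\to1$ and $\alpha_n\to\alpha$ such that $x_n=\theta_nL_n$ converges to some $x\in[-\infty,\infty]$. Under the parameter $\alpha_n$, the statistic of the theorem equals $M_n/\sqrt{I_n}$.

If $\alpha<H$, then $x=-\infty$, and $M_n/\sqrt{I_n}\law G$ by point 1 of Lemma \ref{lem-lim}. If $\alpha\geq H$, point 2 of that lemma shows that $M_n/\sqrt{I_n}$ has the same limit in law as $M_n^0/\sqrt{I_n^0}$, whose distribution function is $F_{x_n}$. In both cases, the distribution function of $M_n/\sqrt{I_n}$ and $F_{x_n}$ both converge weakly to $F_x$. Since $F_x$ is continuous, both convergences are uniform. \qed

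\bigskip
\noindent{\it Proof of Theorem \ref{thm4}}. Write $L=L_t$, $p=1-2\alpha$ and $\xi=\xi^\alpha$, and set $\xi(\tau)=0$ for $\tau<0$. In the new clock, (\ref{lse}) reads
\begin{equation}\label{lse2}
\frac12-\ha_t=\frac{\xi(L)^2}{2D_L},\qquad D_L=\int_0^Le^{-p(L-\tau)}\xi(\tau)^2d\tau.
\end{equation}
In points 1 and 2 we have $p>0$ and $u':=1-H-\alpha>0$. Define
\[
N_L=p\int_{-\infty}^Le^{-p(L-\tau)}\big(\xi(L)-\xi(\tau)\big)d\tau,\qquad R_L=p\int_{-\infty}^Le^{-p(L-\tau)}\big(\xi(L)-\xi(\tau)\big)^2d\tau.
\]
Expanding the square and using (\ref{lse2}), we get
\begin{equation}\label{lse3}
pD_L=\xi(L)^2-2\xi(L)N_L+R_L,\qquad\alpha-\ha_t=\frac{\xi(L)N_L-R_L/2}{D_L}.
\end{equation}
Integration by parts gives $N_L=\int_0^Le^{-p(L-\tau)}d\xi(\tau)=e^{-pL}\xi^{1-\alpha}(L)$. Since $p-u'=H-\alpha$, Lemma \ref{lem-xi} yields
\begin{equation}\label{lse4}
e^{(H-\alpha)L}N_L=S_L^{1-\alpha}-e^{-u'L}S_0^{1-\alpha}.
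\end{equation}

1. Let $u=H-\alpha>0$, so that $p=u+u'$. By Lemma \ref{lem-xi}, $\xi(L)\to\xi(\infty)\neq0$ almost surely, hence $pD_L\to\xi(\infty)^2$ almost surely. By (\ref{lse2}), $\ha_t\to\alpha$ almost surely. The same lemma gives
\[
e^{uL}E[R_L]\leq ce^{-u'L}+c\int_0^Le^{-u'(L-\tau)-u\tau}d\tau\longrightarrow0.
\]
By (\ref{lse4}) and Lemma \ref{lem-xi}, the Gaussian pair $(\xi(L),e^{uL}N_L)$ converges in law to $(\sqrt{v(u)}\,G',\sqrt{v(u')}\,G)$. Thus (\ref{lse3}) gives a Cauchy limit with scale $\widehat\lambda_\alpha=p\sqrt{v(u')/v(u)}$. Inserting the formula for $v$ yields the identity in (\ref{eff}).

The first factor in (\ref{eff}) is less than $1$. The second is $4uu'/(u+u')^2\leq1$. The third is at most $1$ because $\Gamma$ is log-convex and
\[
1-\alpha=\tfrac23\big(H+\tfrac12-\alpha\big)+\tfrac13(2-2H-\alpha).
\]

2. Here $u'=p=1-2H$. By Lemma \ref{lem-xi} and (\ref{lse4}), $E[R_L]$ is bounded and $(\xi(L)/\sqrt L,N_L)$ converges in law to $(\sqrt{v_0}\,G',\sqrt{v(p)}\,G)$. By (\ref{lse3}), $\sqrt L(\alpha-\ha_t)$ converges in law to $p\sqrt{v(p)/v_0}\;\mathcal{C}(1)$, and this is the announced constant.

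Next, fix $\tau_0>0$ and an integer $m$. By point 3 of Lemma \ref{lem-xi}, we can choose $\tau_0<\tau_1<\dots<\tau_m$ successively so that the correlations between the $\xi(\tau_i)$, $1\leq i\leq m$, are as small as we wish. Hence $\xi$ keeps a constant sign on $(\tau_0,\infty)$ with probability at most $2^{1-m}$. As $m$ and $\tau_0$ are arbitrary, $\xi$ almost surely has arbitrarily large zeros. By (\ref{lse2}), $\ha_t\leq\frac12$ with equality at these zeros, so $\limsup\ha_t=\frac12$.

3. Let $S=S^\alpha$, so that $\xi(\tau)=e^{\theta\tau}(S_\tau-e^{-\theta\tau}S_0)$. Since $p+2\theta=1-2H>0$, we have, up to terms tending to $0$ in $L^1$,
\[
e^{-2\theta L}\xi(L)^2=S_L^2,\qquad e^{-2\theta L}D_L=\int_{-\infty}^Le^{-(1-2H)(L-\tau)}S_\tau^2\,d\tau.
\]
By stationarity and (\ref{lse2}),
\[
\frac12-\ha_t\law\frac{S_0^2}{2\int_{-\infty}^0e^{(1-2H)\tau}S_\tau^2\,d\tau}.
\]
Write $S_\tau=\varrho(\tau)S_0+S'_\tau$, where $\varrho$ is the correlation function of $S$ and $S'$ is independent of $S_0$. Since $\varrho(\tau)\to0$ as $\tau\to-\infty$, with positive probability $S'$ does not vanish identically on $(-\infty,0]$. Given such an $S'$, the above ratio is a function of $S_0$ that is positive for $S_0\neq0$ and tends to $0$ as $S_0\to0$. The limit is therefore not constant.

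4. By (\ref{xi}), almost surely $\xi(L)=O(e^{(\max(\theta,0)+\varepsilon)L})$ for every $\varepsilon>0$. Since
\[
p+2\max(\theta,0)=\max(1-2\alpha,1-2H)<0,
\]
we get $e^{pL}\xi(L)^2\to0$ almost surely. As $e^{pL}D_L$ is positive and nondecreasing, (\ref{lse2}) shows that $\ha_t\to\frac12$ almost surely. \qed

\end{document}
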